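# Local smoothing and endpoint estimates for 1D Schrödinger equations with bounded measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $i\partial_tu+\partial_x(a(x)\partial_xu)=f$ with $a$ measurable, bounded, and bounded from below by a positive constant. We determine exactly for which $a$ the smoothing estimate proved by Burq and Planchon for $a\in\mathrm{BV}$ holds. We then show that the homogeneous smoothing estimate alone, with no regularity of $a$, implies all global Strichartz estimates, including the endpoint $L^4_tL^\infty_x$, and the sharp maximal function estimate in $L^4_xL^\infty_t$.

## Introduction

This paper concerns the equation
$$i\partial_tu+\partial_x(a(x)\partial_xu)=f,\qquad 0<a_-\le a(x)\le a_+,\tag{1}$$
with $a$ measurable. Set $A=-\partial_xa\partial_x$ and $S_a(t)=e^{-itA}$. For $a\in \mathrm{BV}$, the main theorem of Burq and Planchon [BP] is the smoothing estimate
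$$\|\partial_xu\|_{L^\infty_xL^2_t}+\||\partial_t|^{1/2}u\|_{L^\infty_xL^2_t}\le C\|f\|_{L^1_xL^2_t},\tag{2}$$
where we take $f\in L^1_tL^2_x\cap L^1_xL^2_t$ and $u(-\infty)=0$. By $TT^*$ it implies
$$\||\partial_t|^{1/4}S_a(t)u_0\|_{L^\infty_xL^2_t}\le K\|u_0\|_{L^2}.\tag{3}$$
Using the regularity of $a$ a second time, they deduce the Strichartz estimates in $L^p_tL^q_x$ for $p>4$. At the endpoint, and for the maximal function, their bounds are in Besov spaces.

The endpoint follows from dispersion for step functions with finitely many jumps (Banica [B]) and when $\mathrm{Var}(\log a)<2\pi$ (Beli, Ignat and Zuazua [BIZ]; see also [FS]). For the wave equation, Tarama [Ta] and Fanelli and Zuazua [FZ] replaced BV by an integral Zygmund condition in energy and observability estimates. Some hypothesis is needed, by the examples in [CZ] and [BP, Appendix C].

We remove regularity from the picture. Theorem 1 gives a necessary and sufficient condition for (2). Theorem 2, our main result, states that (3) by itself implies
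$$\|S_a(t)u_0\|_{L^4_tL^\infty_x}\le C\|u_0\|_{L^2},\qquad \|S_a(t)u_0\|_{L^4_xL^\infty_t}\le C\|u_0\|_{\dot H^{1/4}}.\tag{4}$$
In particular, (4) holds for all coefficients in BV or in the integral Zygmund class.

Here is the mechanism. Observe the medium in a frequency window of width $\eta$. Under (3), it can be strongly reflecting on only one interval of length $O(1/\eta)$, and the reflections elsewhere are square summable. A solution is therefore controlled by a limited number of flat solutions, with a small loss. At the endpoint there is no room for this loss. We compensate for it with a power gain for transversal waves, which comes from a weighted restriction theorem of Wu [W]. That theorem is stated in the appendix. The other results we quote are classical.

The paper is organized as follows.

- Section 1 characterizes (2) and draws the first consequences of (3).
- Section 2 bounds the reflection coefficients and the variation of the generalized eigenfunctions.
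- Section 3 proves (4).
- The appendix contains the bilinear estimate needed for the flat equation.

Throughout, $z=k+i\eta$ with $\eta\ge0$, and $\omega_z$ is harmonic measure for the upper half-plane. We often use that an analytic function with positive real part is outer. Implicit constants depend only on $a_\pm$, on the constant in the hypothesis in force, and on fixed exponents.

## 1. Local smoothing

For $k>0$, let $M_k(y,x)$ be the matrix sending $(\phi,a\phi'/k)(x)$ to $(\phi,a\phi'/k)(y)$ for solutions of $-(a\phi')'=k^2\phi$.

**Theorem 1.** *Estimate (2) holds if and only if there is $C$ such that*
$$\|M_k(y,s)\|\,\|M_k(s,x)\|\le C\|M_k(y,x)\|\qquad(k>0,\ x\le s\le y).\tag{5}$$
*This is the case whenever $\|a(\cdot+h)+a(\cdot-h)-2a\|_{L^1}\lesssim|h|$ for all $h$.*

**Remark.** The last class contains BV. It also contains $2+\chi(x)\sum_{j\ge1}2^{-j}\cos2^jx$, with $\chi\in C_0^\infty$ and $0\le\chi\le1$, which is nowhere differentiable on $\{\chi>0\}$.

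We first set up notation for the whole paper. Take $\int_0^xa^{-1/2}$ as the new space variable, still called $x$. This change is bi-Lipschitz, and $A$ becomes $-\rho^{-1}\partial_x\rho\partial_x$ with $\rho=\sqrt a$. Fix a Borel representative of $\rho$ satisfying the bounds everywhere. For $Y=(\phi,\psi)$, put
$$DY=(-\psi'/\rho,\ \rho\phi'),\qquad p=\frac{\rho^{1/2}\phi-i\rho^{-1/2}\psi}{\sqrt2},\qquad n=\frac{\rho^{1/2}\phi+i\rho^{-1/2}\psi}{\sqrt2},$$
and $|Y|^2=|p|^2+|n|^2$. For this norm $D$ is self-adjoint on $L^2$, with domain $H^1$, and $D^2$ acts on the first component as $A$. The group $e^{isD}$ propagates at speed at most one. If $(D-z)Y=g$, the flux $F=|p|^2-|n|^2=2\operatorname{Im}\bar\phi\psi$ satisfies
$$\big|F'+2\eta|Y|^2\big|\le2|g||Y|.\tag{6}$$

By (6), a solution of $DY=zY$ on $X=[x,y]$ is determined by its *incoming data* $p(x),n(y)$:
$$p(y)=T_Xp(x)+r'_Xn(y),\qquad n(x)=r_Xp(x)+T_Xn(y).\tag{7}$$
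The two transmission coefficients agree because Wronskians are constant. The matrix in (7) is analytic in $z$ and contractive, and it is unitary for real $z$. Since $T_X\ne0$, we have $|r_X|,|r_X'|<1$. The reflection $x\mapsto-x$ exchanges $p,r$ with $n,r'$.

Set $\tau_X=e^{-iz|X|}T_X$. For the solution with incoming data $(1,0)$, (6) gives
$$1-|\tau_X|^2-|r_X|^2=4\eta\int_Xe^{2\eta(s-x)}|n(s)|^2\,ds.\tag{8}$$
Thus $U_X=-\log|\tau_X|$ is nonnegative and harmonic. If a point $s$ splits $X$ into $X_1$ and $X_2$, then
$$p(s)=\frac{T_1p(x)+r_1'T_2n(y)}{1-r_1'r_2},\qquad n(s)=r_2p(s)+T_2n(y),\qquad T_X=\frac{T_1T_2}{1-r_1'r_2}.\tag{9}$$

*Proof of Theorem 1.* By unitarity, $\|M_k(y,x)\|\simeq|T_X(k)|^{-1}$. So (5) means that $|1-r_1'r_2|\gtrsim1$ for $k>0$, and hence for all real $k$ by conjugation and continuity.

Assume this. The outer function $(1-r_1'r_2)^{-1}$ is then bounded in the half-plane, so by (9) every solution is bounded by a constant times its incoming data. The solution with a unit jump at $s$ and no incoming data is bounded too, since its values at $s\pm$ solve a system with determinant $1-r_1'r_2$. By superposition,
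$$\|Y\|_\infty\lesssim\|(D-z)Y\|_1$$
for compactly supported $Y\in H^1$, and by truncation for all $Y\in H^1$. Taking $Y=(z\phi,\rho\phi')$ gives
$$|z|\|\phi\|_\infty+\|\phi'\|_\infty\lesssim\|(A-z^2)\phi\|_1.\tag{10}$$
As in [BP], apply (10) to the time Fourier transform of $e^{-\varepsilon t}u$, for $f$ compactly supported in time. Plancherel, Minkowski and $\varepsilon\to0$ give (2), and the general case follows by density.

Conversely, apply (2) to $f=1_{t<0}e^{-i\zeta t}(\zeta-A)\phi$, where $\operatorname{Im}\zeta>0$ and $\phi\in\operatorname{dom}A$ has compact support. Then $u=e^{-i\zeta t}\phi$ for $t<0$. Letting $\zeta\to k^2$ gives $\|\phi'\|_\infty\lesssim\|(A-k^2)\phi\|_1$.

Let $Y$ be compactly supported and solve $DY=kY$ except for finitely many jumps, of total size $J$. Cancel a jump at $s$ by adding a pair $(\phi_1,\psi_1)$ of comparable size, supported in $[s,s+1/k]$ and vanishing at $s+1/k$, with $\rho\phi_1'=k\psi_1$. One can take for $\psi_1$ an affine function plus a tent function. The corrected pair satisfies $\rho\phi'=k\psi$ and $\|\psi'+k\rho\phi\|_1\lesssim J$. Hence $\|\psi\|_\infty\lesssim J$. Integrating $\psi'+k\rho\phi$ over intervals of length $1/k$ then gives $\|\phi\|_\infty\lesssim J$. Thus $\|Y\|_\infty\lesssim J$.

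Applied to solutions on $X$ extended by zero, this bound and (9) give $|T_1|+|T_2|\lesssim|1-r_1'r_2|$. Applied to the function with incoming data $(0,r_2)$ on $X_1$ and $(1,0)$ on $X_2$, it gives $1\lesssim|T_1|+|T_2|+|1-r_1'r_2|$. This proves (5).

For the last assertion we use a corrected energy, as in [Ta, FZ], in the original variable. Let $a_k$ be the regularization of $a$ at scale $1/k$ by an even nonnegative mollifier. Then
$$\|a-a_k\|_1\lesssim k^{-1},\qquad \|a_k''\|_1+\|a_k'\|_\infty\lesssim k,$$
and integration by parts gives $\|a_k'\|_2^2\lesssim k$. Put $b=a_k^{1/4}$, so that $\|b''\|_1\lesssim k$. For a solution $\phi$, let $\psi=a\phi'/k$, $P=\psi/b$ and $Q=(b\psi'-b'\psi)/k$. Then
$$P'=kb^{-2}Q,\qquad Q'=-kb^{-2}P+O\big(k|a-a_k|+|b''|/k\big)|P|.$$
By Gronwall's lemma, $|P|^2+|Q|^2\simeq|\phi|^2+|\psi|^2$ varies by a bounded factor. So $1\le\|M_k\|\lesssim1$, and (5) holds. $\square$

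**From now on we assume only (3).** This hypothesis is invariant under dilations of $a$.

If $u_0=1_J(\sqrt A)u_0$ for an interval $J\subset[k,2k]$, Bernstein's inequality in time and (3) give $\|u_0\|_\infty^2\lesssim|J|\|u_0\|_2^2$. Also, solutions of $DY=kY$ satisfy $|\psi(x)|^2\lesssim|k|\int_x^{x+1/|k|}|\phi|^2$. Since $D$ has no kernel, its Weyl–Kodaira expansion can therefore be normalized with Lebesgue measure and bounded eigenfunctions:
$$Y=\sum_{i=1}^2\int\widehat Y_i(k)\Phi_i(\cdot,k)\,dk,\qquad \widehat Y_i(k)=\langle Y,\Phi_i(\cdot,k)\rangle,\qquad\|\widehat Y\|_2=\|Y\|_2,$$
where $D\Phi_i=k\Phi_i$ and $|\Phi_i|\lesssim1$. In particular,
$$\|(D-z)^{-1}\|_{L^2\to L^\infty}+\|(D-z)^{-1}\|_{L^1\to L^2}\lesssim\eta^{-1/2}.\tag{11}$$

**Lemma 1.** *Let $X=[x,y]$. For $Y\in H^1(X)$,*
$$\|Y\|_{L^2(X)}\lesssim|X|\,\|(D-z)Y\|_{L^2(X)}+|X|^{1/2}\big(|p(x)|+|n(y)|\big).\tag{12}$$
*For real $k$, the solutions $\Psi$ with incoming data $(1,0)$ or $(0,1)$ satisfy*
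$$\|\partial_k^j\Psi\|_{L^2(X)}\le C_j|X|^{j+1/2}.\tag{13}$$
*For $\eta>0$ we have $U_X(z)=\int U_X\,d\omega_z$ and, for real $\xi$,*
$$\tfrac12U_X(z)-C|X||\xi-z|\le U_X(\xi)\le2U_X(z)+C|X||\xi-z|.\tag{14}$$

*Proof.* Extend $Y$ and $g=(D-z)Y$ by zero. Since $|\widehat Y|\lesssim|X|^{1/2}\|Y\|_2$, half of the mass of $\widehat Y$ lies in $|\xi-k|\ge c/|X|$. Integration by parts gives
$$(\xi-z)\widehat Y(\xi)=\widehat g(\xi)+O(|Y(x)|+|Y(y)|).$$
This proves (12) with the full boundary values on the right. By (6),
$$|p(y)|^2+|n(x)|^2\le|p(x)|^2+|n(y)|^2+2\|g\|_2\|Y\|_2,$$
and (12) follows by absorption.

Differentiating the equation in $k$ gives (13). The last display then shows that the matrix (7) has derivative $O(|X|)$ on $\mathbb R$. Its determinant there is $T_X/\overline{T_X}$, so the Cauchy–Riemann equations give $|\partial_\eta U_X|\lesssim|X|$ on $\mathbb R$. On the disc with centre $\xi$ and radius $4|\xi-z|$, the even extension of $U_X$ is therefore a harmonic function plus a Green potential of size $O(|X||\xi-z|)$. Harnack's inequality gives (14).

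Finally, the transfer matrix of a canonical system with Hamiltonian $\mathcal H$ has exponential type $\int\sqrt{\det\mathcal H}$ (the Krein–de Branges formula, see [Re]). Here $\mathcal H=\operatorname{diag}(\rho,1/\rho)$, so $1/T_X$ has type at most $|X|$. Hence $U_X(i\eta)=o(\eta)$, and $U_X$ is the Poisson integral of its boundary values. $\square$

## 2. Reflection coefficients

For $\eta>0$, let $f_\pm$ be the solutions of $Df=zf$ which are $L^2$ near $\pm\infty$. Denote their components by $p_\pm,n_\pm$ and their fluxes by $F_\pm$. By (6), $\pm F_\pm(x)=2\eta\int_{\pm(s-x)>0}|f_\pm|^2$. Hence
$$R_+(x,z)=n_+/p_+,\qquad R_-(x,z)=p_-/n_-$$
are analytic in $z$, with values in the unit disc.

**Proposition 1.** *For every $z$ with $\eta>0$ there is an interval $X_*$ of length at most $3/\eta$ outside which $|R_\pm(\cdot,z)|\le1-c$. Moreover,*
$$\eta\int_{\mathbb R}|R_\pm(x,z)|^2\,dx\lesssim1.$$

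We start with some identities. Put
$$U_\pm=-\tfrac12\log(1-|R_\pm|^2),\qquad \kappa_z^\pm=\frac{2\eta|R_\pm|^2}{1-|R_\pm|^2}\,dx,\qquad h=\frac1{1-R_+R_-}.$$
The Wronskian $W=p_+n_-/h$ does not depend on $x$, and $d\log|F_\pm|=\mp2(\eta\,dx+\kappa_z^\pm)$. For $X=[x,y]$, (7) gives
$$\frac{p_+(y)}{p_+(x)}=\frac{T_X}{1-r_X'R_+(y)},\qquad R_+(x)=r_X+\frac{T_X^2R_+(y)}{1-r_X'R_+(y)}.\tag{15}$$
Since $F_+=|p_+|^2e^{-2U_+}$, we obtain a sum rule of the kind used by Bessonov and Denisov [BD]:
$$U_+(x)+\kappa_z^+(X)=U_X+U_+(y)+\log|1-r_X'R_+(y)|.\tag{16}$$
By (15) and unitarity, (16) also holds almost everywhere on $\mathbb R$, with $\kappa^+=0$ and $U_+\in[0,\infty]$. There $|1-r_X'R_+|\ge e^{-2U_X}/2$, so each of $U_+(x),U_+(y)$ is at most the other plus $U_X+\log2$. The reflected statements hold for $U_-$.

**Lemma 2.** *For every interval $X$ and real $k$, there is $Y\in H^1$ supported in $X$ with $\|Y\|_2=1$ and $\|(D-k)Y\|_2\lesssim1/|X|$.*

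*Proof.* Let $e(X)$ be the infimum of $\|(D-k)Y\|_2$ over such $Y$. It is positive by (12). We claim that there are $N$ and $\vartheta<1$ such that the $N/e(X)$-neighbourhood $X^+$ of $X$ satisfies $e(X^+)\le\vartheta e(X)$.

Suppose not. Take counterexamples with the same $a_\pm,K$, with $N\to\infty$ and $\vartheta\to1$, and rescale so that $e(X)=1$. Fix a large $\ell$. The IMS localization formula reads
$$\sum_j\|(D-k)\chi_jY\|_2^2=\|(D-k)Y\|_2^2+\sum_j\|\chi_j'Y\|_2^2\qquad\Big(\sum_j\chi_j^2=1\Big).$$
It provides a unit vector $Y$, supported in a subinterval of $X$ of length at most $\ell$, with $\|(D-k)Y\|_2^2\le1+C\ell^{-2}$. Its spectral measure $\mu$ for $D-k$ has density $O(\ell)$.

If $\varphi$ is a Schwartz function with spectrum in $[-N,N]$, then $\varphi(D-k)Y$ is supported in $X^+$. Hence $\int(\lambda^2-\vartheta^2)|\varphi|^2d\mu\ge0$. A weak limit of the measures $\mu$ is thus a probability measure which vanishes on $(-1,1)$ and has density $O(\ell)$. Its second moment is at least $1+c/\ell$ and at most $1+C/\ell^2$. This is impossible for large $\ell$, and the claim follows.

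Let $X_0$ be the middle half of $X$, let $X_{j+1}=X_j^+$, and let $X_l$ be the last of these contained in $X$. Then
$$\frac{|X|}4\le\sum_{j\le l}\frac N{e(X_j)}\le\frac N{(1-\vartheta)e(X_l)}\le\frac N{(1-\vartheta)e(X)}.\qquad\square$$

**Lemma 3.** *There is $c_0>0$ such that every interval of length $1/\eta$ contains a point $x$ with $|R_\pm(x,z)|\le1-c_0$.*

We call such points *good for $z$*.

*Proof.* For $s<s'$, the kernel of $(D-z)^{-1}$ at $(s,s')$ and at $(s',s)$ has norm $|f_-(s)||f_+(s')|/|W|$. So (11) gives $|f_+|^2|F_-|+|f_-|^2|F_+|\lesssim|W|^2$. Consequently, at every point,
$$(2-|R_+|^2-|R_-|^2)|h|^2\lesssim1.\tag{17}$$
It therefore suffices to find a point where
$$\Theta:=|F_+F_-|/|W|^2=(1-|R_+|^2)(1-|R_-|^2)|h|^2\gtrsim1.$$

Take $Y$ from Lemma 2. Jensen's inequality gives $\operatorname{Im}\langle(D-z)^{-1}Y,Y\rangle\gtrsim1/\eta$. Cut the interval into $N$ equal parts and write $Y=\sum Y_i$ accordingly. By (11), the diagonal terms contribute $O(N^{-1/2}/\eta)$. For a large fixed $N$, some term $\langle(D-z)^{-1}Y_i,Y_j\rangle$ with $i\ne j$ thus has modulus $\gtrsim1/\eta$. By the kernel formula this modulus is at most $\Theta(x)^{1/2}/(2\eta)$, where $x$ separates the two supports. $\square$

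If $y$ is good for $z$, the outer function $1-r_X'R_+(y)$ is bounded by $2$ and has modulus at least $c_0$ at $z$. Its log-modulus is therefore bounded in $L^1(\omega_z)$. So on $\mathbb R$, up to errors bounded in $L^1(\omega_z)$,
$$U_+(x)=U_{[x,y]}+U_+(y)\quad(x\le y),\qquad U_-(x)=U_{[y,x]}+U_-(y)\quad(x\ge y).\tag{18}$$
Write $Z(y)=\min(U_+(y),U_-(y))$, viewed as a function on $\mathbb R$.

**Lemma 4.** *If $y$ is good for $z$, then $h(y,\cdot)$ has bounded norm in the Hardy space $H^2(\omega_z)$. For every $\varepsilon>0$ there is $C_\varepsilon$ such that $\omega_z\{Z(y)>C_\varepsilon\}\le\varepsilon$.*

*Proof.* By (17), the function $2\operatorname{Re}h-1=(1-|R_+R_-|^2)|h|^2$ is bounded. Since $|h(y,z)|\lesssim1$, the first assertion follows. The same function is $\gtrsim1$ at $z$, and it is $\lesssim e^{-Z(y)}|h|$ on $\mathbb R$. By Cauchy–Schwarz, $\int e^{-2Z(y)}d\omega_z\gtrsim1$. Hence, for some $c_1>0$,
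$$\omega_z\{Z(y)\le C\}\ge c_1\quad\text{whenever $y$ is good for $z$}.\tag{19}$$

Fix $y$ and put $\pi_\lambda(\zeta)=\omega_\zeta\{Z(y)\le\lambda\}$. We claim that, for every $\zeta$ and every $\lambda\ge1$,
$$\pi_\lambda(\zeta)\ge c_1/4\quad\Longrightarrow\quad\pi_{C\lambda}(\zeta)\ge c_1/2.$$
Choose $x_-\le y\le x_+$ good for $\zeta$ and within $1/\operatorname{Im}\zeta$ of $y$. Let $d$ be the smaller of $U_{[x_-,y]}(\zeta)$ and $U_{[y,x_+]}(\zeta)$, say the second. By (14) and (18), $Z(y)\ge d/2-C$ outside a set of $\omega_\zeta$-measure less than $c_1/4$. Thus $d\lesssim\lambda$. Since $Z(y)\le Z(x_+)+U_{[y,x_+]}+\log2$, the claim follows from (14) and (19).

Run Brownian motion from $z$ until it reaches $\mathbb R$, and let $P$ be the probability that it meets $\{\pi_\lambda=c_1/4\}$. For $\lambda\ge C$, almost every path ending in $\{Z(y)>\lambda\}$ does so. By the strong Markov property,
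$$1-\pi_\lambda(z)=(1-c_1/4)P,\qquad1-\pi_{C\lambda}(z)\le(1-c_1/2)P.$$
Iterating proves the lemma. $\square$

*Proof of Proposition 1.* By Lemma 3, we can divide $\mathbb R$ into *cells* with good endpoints and lengths between $1/\eta$ and $3/\eta$.

**Step 1: the exceptional cell.** Let $X=[x,x']$ be a cell. By (14) and (18),
$$U_+(x),\ U_-(x')\ge\tfrac12U_X(z)-C_\varepsilon$$
outside a set of $\omega_z$-measure $O(\varepsilon)$. If $U_X(z)$ is large in terms of $\varepsilon$, Lemma 4 then forces
$$U_-(x),\ U_+(x')\le C_\varepsilon\quad\text{outside a set of $\omega_z$-measure }O(\varepsilon).\tag{20}$$
By (18), a second such cell to the right of $X$ would make $U_+(x')$ large, contradicting (20). So $U_X(z)\lesssim1$ for all cells except possibly one, which we call $X_*$.

On the other cells, (16) gives $\kappa_z^\pm(X)\lesssim1$. Since $d\log\Theta=2(\kappa_z^--\kappa_z^+)$, we have $\Theta\gtrsim1$ on them. By (17), $|R_\pm|\le1-c$ outside $X_*$.

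**Step 2: a stopping function.** Let $y$ be the right endpoint of $X_*$, and let $V=U_+(y,\cdot)$ on $\mathbb R$. Define
$$d(\zeta)=1+U_+(y,\zeta)+\sup_{x\ge y}\kappa_\zeta^+\big([x,x+1/\operatorname{Im}\zeta]\big).$$
Step 1 gives $d(z)\lesssim1$. By the Schwarz–Pick lemma, $d$ varies by a bounded factor on hyperbolic balls of radius one. We claim that if $d(\zeta)\simeq\lambda$, $|h(y,\zeta)|\le\lambda$ and $\lambda\ge\lambda_\varepsilon$, then
$$\omega_\zeta\{\lambda/C_1<V\le C_1\lambda\}\ge1-O(\varepsilon),\tag{21}$$
with $C_1$ independent of $\varepsilon$.

Take cells $X_i=[x_i,x_{i+1}]$ for $\zeta$, with $x_0\le y<x_1$. Put $X_0'=[y,x_1]$ and $X_i'=X_i$ for $i\ge1$. By (16), $\sup_{i\ge0}U_{X_i'}(\zeta)\simeq\lambda$. Choose $i$ with $U_{X_i'}(\zeta)\simeq\lambda$.

We have $U_{X_i}(\zeta)\gtrsim\lambda$ even when $i=0$. Indeed, the constancy of $W$ and the reflected form of (15) give
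$$\left|\frac{p_+(y)}{p_+(x_0)}\right|=\left|\frac{h(y)\,n_-(x_0)}{h(x_0)\,n_-(y)}\right|\lesssim\lambda,$$
so $|T_{X_0}|\lesssim\lambda|T_{X_0'}|$ by (15).

Thus (20) applies to $X_i$. Outside a set of $\omega_\zeta$-measure $O(\varepsilon)$, (18) gives
$$V=U_{X_0'}+U_{[x_1,x_i]}+U_{X_i}+U_+(x_{i+1})+O_\varepsilon(1),$$
where the second and third terms are absent if $i=0$. The second term is at most $U_-(x_i)+O_\varepsilon(1)$, again by (18). So (20) bounds the second and fourth terms by $O_\varepsilon(1)$. Applying (14) to the other two proves (21).

**Step 3: a good-$\lambda$ inequality.** Start Brownian motion at $z$ and stop it on the closure of $\{d\ge\lambda\}$ in the open half-plane. For large $\lambda$, we have $d\simeq\lambda$ at the stopping point. Almost every path which is not stopped ends in $\{V\le\lambda\}$. By Lemma 4 and Doob's inequality, $|h(y,\cdot)|$ exceeds $\lambda$ along the path with probability $O(\lambda^{-2})$. Using both bounds in (21), we get
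$$\omega_z\{V>C_1\lambda\}\le C\varepsilon\,\omega_z\{V>\lambda/C_1\}+C\lambda^{-2}\qquad(\lambda\ge\lambda_\varepsilon).$$
Fix $\varepsilon$ with $C\varepsilon C_1^4\le1/2$. Iteration gives $\omega_z\{V>\lambda\}\lesssim\lambda^{-2}$, so $\int V\,d\omega_z\lesssim1$.

Integrate the boundary form of (16) for $[y,x]$ against $\omega_z$, and compare with (16) at $z$. The term $U_{[y,x]}$ and the logarithm are Poisson integrals, while $U_+(x,z)\le\int U_+(x)\,d\omega_z$ by Jensen's inequality. Hence
$$\kappa_z^+([y,x])\le\int V\,d\omega_z\lesssim1\qquad(x>y).$$
By reflection, $\kappa_z^-$ has bounded mass to the left of $X_*$. On an interval with good endpoints, (16) shows that the masses of $\kappa_z^+$ and $\kappa_z^-$ differ by $O(1)$. So both have bounded mass outside $X_*$. Since $\eta|X_*|\le3$, the proposition follows. $\square$

We now deduce a version of Rubio de Francia's inequality [RF] for generalized eigenfunctions. Let $\Phi(\cdot,k)$ be a measurable family of solutions of $D\Phi=k\Phi$ with $|\Phi|\le1$, and put
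$$m_+(x,k)=e^{-ikx}p(x,k),\qquad m_-(x,k)=e^{ikx}n(x,k).$$

**Proposition 2.** *Let $I$ be an interval of length $\delta$. There is a grid $(x_j)_{j\in\mathbb Z}$, with $1/\delta\le x_{j+1}-x_j\le3/\delta$, which has the following property. For $m=m_\pm$ and any grid points $y_0<\dots<y_N$, there are constants $|c_j|\le1$ such that*
$$\Big\|\Big(\sum_j|m(y_{j+1},\cdot)-c_jm(y_j,\cdot)|^2\Big)^{1/2}\Big\|_{L^q(I)}\le C_q\,\delta^{1/q}\qquad(q<\infty).$$

*Proof.* By conjugation it suffices to treat $m_+$. Let $z_0$ lie at height $\delta$ above the centre of $I$. By Proposition 1, we can choose $x_j\in[2j/\delta,(2j+1)/\delta]$ with $\sum_j|R_\pm(x_j,z_0)|^2\lesssim1$ for both signs.

Write $X_j=[y_j,y_{j+1}]$, and let $\mathbb E_j$ denote the average over $s\in X_j$. Let $\mathcal A_X(z)$ be the quantity in (8). The vector $(\tau_X,r_X)$ has norm one on $\mathbb R$, so $\mathcal A_X(z)$ is its variance with respect to $\omega_z$. We claim that
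$$\sum_j\mathbb E_j\,\mathcal A_{[y_j,s]}(z)\lesssim1\qquad\text{for every }z.\tag{22}$$

By (8) and (12), $\mathcal A_X\lesssim\min(1,\eta|X|)$. This handles the intervals $X_j$ which meet $X_*$. In the others, (15) gives, for $y_j\le x\le s$,
$$|r_{[x,s]}|\lesssim|R_+(x)|+|R_+(s)|.\tag{23}$$
The second formula in (15) defines a self-map of the disc sending $0$ to $r_{[x,s]}$ and $R_+(s)$ to $R_+(x)$. So $1-|r_{[x,s]}|\gtrsim1$ by Schwarz–Pick.

The solution on $[y_j,s]$ with incoming data $(1,0)$ satisfies $n(x)=r_{[x,s]}p(x)$ and $e^{2\eta(x-y_j)}F(x)\le1$. Therefore $e^{\eta(x-y_j)}|n(x)|\lesssim|r_{[x,s]}|$. By (8) and (23),
$$\mathbb E_j\,\mathcal A_{[y_j,s]}(z)\lesssim\eta\int_{X_j}|R_+|^2,$$
and Proposition 1 proves (22).

By (22), the function
$$k\longmapsto\Big(\sum_j\mathbb E_j\big|(\tau,r)_{[y_j,s]}(k)-(\tau,r)_{[y_j,s]}(z_0)\big|^2\Big)^{1/2}$$
has bounded BMO norm and bounded mean on $I$. By John–Nirenberg, its $L^q(I)$ norm is $O(\delta^{1/q})$. Also $\sum_j\mathbb E_j|r_{[y_j,s]}(z_0)|^2\lesssim1$, by (23), the choice of the grid and $|X_j|\ge1/\delta$. By reflection, the same bounds hold for $(\tau,r')_{[s,y_{j+1}]}$.

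For real $k$ we have $|r|=|r'|$, and (7) gives $m_+(y)=\tau_{[x,y]}m_+(x)+O(|r_{[x,y]}|)$. Apply this on $[y_j,s]$ and on $[s,y_{j+1}]$, and average in $s$. The result follows with $c_j=\mathbb E_j[\tau_{[y_j,s]}(z_0)\tau_{[s,y_{j+1}]}(z_0)]$. $\square$

## 3. Strichartz and maximal function estimates

**Theorem 2.** *Let $a$ be measurable with $0<a_-\le a\le a_+$, and assume (3). Then, with $C=C(a_-,a_+,K)$,*
$$\|S_a(t)u_0\|_{L^p_tL^q_x}\le C\|u_0\|_{L^2}\qquad\Big(\frac2p+\frac1q=\frac12,\quad4\le p\le\infty\Big),$$
$$\|S_a(t)u_0\|_{L^4_xL^\infty_t}\le C\|u_0\|_{\dot H^{1/4}}.$$

By conservation of mass it suffices to prove (4). We treat both estimates together, using an index $\gamma\in\{0,1\}$. For a function of $(t,x)$, let $\|\cdot\|_{[q]}$ be the norm of $L^q_tL^\infty_x$ if $\gamma=0$, and of $L^q_xL^\infty_t$ if $\gamma=1$. For $S\subset\mathbb R^2$, let $|S|_\gamma$ be the measure of its projection on the $t$ axis or the $x$ axis, respectively.

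The flat solution $Eg=\int e^{i(kx-k^2t)}g(k)\,dk$ satisfies (see [KPV])
$$\|Eg\|_{[4]}\lesssim\||k|^{\gamma/4}g\|_2.\tag{24}$$
With $\Phi=(\phi,\psi)$ as in Proposition 2, set
$$\mathcal Tg(t,x)=\int_0^\infty e^{-itk^2}\phi(x,k)g(k)\,dk.$$
Expand $(u_0,0)$ in eigenfunctions of $D$, and replace $\psi$ by $-\psi$ for negative $k$. Then $S_a(t)u_0$ is a sum of four terms $\mathcal Tg$, with $\|k^{\gamma/4}g\|_2\lesssim\|A^{\gamma/8}u_0\|_2$. By the Heinz inequality, the last norm is $\lesssim\|u_0\|_{\dot H^{\gamma/4}}$. So we must prove (24) for $\mathcal T$. We may restrict $x$ to a bounded interval, since no constant will depend on it.

Call $g'$ a *piece* of $g$ if $|g'(k)|\le|g(k)|$ for all $k$, or $|g'(k)|\le|g(-k)|$ for all $k$. For an interval $I$, write $k_I=\sup_I|k|$.

**Proposition 3.** *Let $g$ be supported in an interval $I\subset(0,\infty)$, and let $s>2$ and $0<\sigma\le1$. There are $O(\sigma^{-5})$ pieces $g_i$ of $g$ such that*
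$$|\mathcal Tg|\le C\max_i|Eg_i|+w,\qquad\|w\|_{[4]}\le C_s\,\sigma\,k_I^{\gamma/4}|I|^{1/2-1/s}\|g\|_s.$$

*Proof.* We use a stopping argument in the spirit of [CK] and of the $V^2$ spaces of [KT]. Take the finite part of the grid of Proposition 2 which covers our range of $x$, with a margin of two points. Let $\Lambda=C_s|I|^{1/2-1/s}\|g\|_s$ and $m=m_+$. By Hölder's inequality, for any increasing sequence of grid points,
$$\sum_j\inf_{|c|\le1}\|(m(y_{j+1})-c\,m(y_j))g\|_2^2\le\Lambda^2.$$

For $l\ge0$, build a set $\mathcal P_l$ as follows. Start at the first grid point, and repeatedly move to the first later point at which this infimum of norms exceeds $2^{-l}\Lambda$. Then $\#\mathcal P_l\le4^l+1$. For every grid point $y'$ there are $y\in\mathcal P_l$ and $|c|\le1$ with
$$\|m(y')g-c\,m(y)g\|_2\le2^{-l}\Lambda,$$
and the difference vanishes when $l$ is large. Pass successively from $\mathcal P_{l'+1}$ to $\mathcal P_{l'}$ for $l'\ge l$. Bound the maximum of the errors at each step by their $\ell^4$ sum, and use (24). This gives
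$$\sup_y|E(m(y)g)|\le\max_{y\in\mathcal P_l}|E(m(y)g)|+w_l,\qquad\|w_l\|_{[4]}\lesssim2^{-l/2}k_I^{\gamma/4}\Lambda.\tag{25}$$
The same holds for $m_-$.

For $x\in[x_j,x_{j+1}]$, express $\Phi$ through its incoming data on $[x_{j-1},x_{j+2}]$:
$$\phi(x,k)=b_+(x,k)e^{ikx}m_+(x_{j-1},k)+b_-(x,k)e^{-ikx}m_-(x_{j+2},k).$$
Apply (11), with $\eta=|I|$, to a cutoff of $\partial_k^i\Psi$. By (13), $|\partial_k^ib_\pm|\lesssim|I|^{-i}$ for $i\le2$. So on $I$, the functions $b_\pm(x,\cdot)$ are Fourier series in $e_\ell(k)=e^{i\pi\ell k/|I|}$, with coefficients $O(\langle\ell\rangle^{-2})$ uniformly in $x$. Therefore
$$|\mathcal Tg(t,x)|\lesssim\sum_\pm\sum_\ell\langle\ell\rangle^{-2}\sup_y|E(m_\pm(y)e_\ell g)(t,\pm x)|.$$
For $|\ell|\le1/\sigma$, use (25) with $2^{-l/2}\simeq\sigma$. Put the other terms into $w$, estimating them by (25) with $l=0$ and (24). $\square$

*Proof of Theorem 2.* Let $d\nu=k^{-\gamma/2}dk$ on $(0,\infty)$. We shall find $q<4$ such that
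$$\|\mathcal Tg\|_{[q]}\lesssim\nu(G)^{1-2/q}\qquad\text{whenever }|g|\le k^{-\gamma/2}1_G.\tag{26}$$
The map $v\mapsto\mathcal T(k^{-\gamma/2}v)$ is also bounded from $L^1(\nu)$ to $L^\infty$. The Marcinkiewicz theorem, applied to the supremum in the inner variable, then shows that it is bounded from $L^2(\nu)$ to $\|\cdot\|_{[4]}$. This is (24) for $\mathcal T$.

The passage from a bilinear estimate to (26) adapts ideas of [TVV] and [BG]. Write $u_I=\mathcal T(g1_I)$, so that $|u_I|\lesssim\nu(G\cap I)$. A *shell* is an interval $\Sigma=[N,2N)$.

**Step 1: two separated intervals.** Let $J$ be an interval in a shell, and let $I_1,I_2\subset J$ be at distance at least $|J|/6$. Put $\mu=\nu(G\cap J)$, $d=\nu(J)$ and $\alpha=\lambda^2/(\mu d)$.

Apply Proposition 3 on $J$ to $g1_{I_1}$ and $g1_{I_2}$. The remainders have norm $O(\sigma d^{1/2-1/s}\mu^{1/s})$, and the pieces satisfy $\|g_i\|_2^2\lesssim N^{-\gamma/2}\mu$. To each pair of pieces apply Proposition 4 of the appendix. Use the interval $\pm J$ if they lie on the same side of the origin, and $[-2N,2N]$ otherwise. We obtain
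$$|\{\min_i|u_{I_i}|>\lambda\}|_\gamma\lesssim\mu^2\lambda^{-4}\Big(\sigma^4(d/\mu)^{2-4/s}+\sigma^{-10}\alpha^\theta\Big).$$
The set is empty unless $\lambda\lesssim\mu$, in which case $d/\mu\lesssim1/\alpha$. Let $\beta=\theta/7$, choose $s$ with $2-4/s=\beta$, and take $\sigma=\min(1,\alpha^{\beta/2})$. The bracket is then $O(\alpha^\beta)$. Integrating in $\lambda$, for $4-2\beta<q\le4$,
$$\|\min_i|u_{I_i}|\|_{[q]}^q\lesssim\mu^{q-2}(\mu/d)^\beta.\tag{27}$$
All such $q$ exceed $3$.

**Step 2: one shell.** Divide $\Sigma$ into $2^j$ equal intervals, said to be of generation $j$, and put $d_j=2^{-j}\nu(\Sigma)$. Let $B_j$ be the maximum of $\min(|u_I|,|u_{I'}|)$ over non-adjacent intervals $I,I'$ lying within six consecutive intervals of generation $j$. Then
$$|u_\Sigma|\le5\sum_{j\le l}B_j+3\max_{I\text{ of generation }l}|u_I|.\tag{28}$$
To see this, fix $(t,x)$ and suppose that at most three consecutive intervals of generation $j-1$ have been kept. Among their children, keep the one with the largest $|u_I|$ and its neighbours. Each discarded child contributes at most $B_j$.

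If $\nu(G\cap\Sigma)\le\mu$, summing (27) over the pairs gives
$$\|B_j\|_{[q]}^q\lesssim\mu\min(\mu,d_j)^{q-3+\beta}d_j^{-\beta}=\mu^{q-2}\min\big((d_j/\mu)^{q-3},(\mu/d_j)^\beta\big).\tag{29}$$
Letting $l\to\infty$ in (28), we get
$$\|u_\Sigma\|_{[q]}\lesssim\nu(G\cap\Sigma)^{1-2/q}.\tag{30}$$

**Step 3: two shells.** Fix $q\in(4-2\beta,4)$. Let $\Sigma_i=[N_i,2N_i)$ with $N_1\ge4N_2$, and assume $\nu(G\cap\Sigma_i)\le\mu\le\nu(\Sigma_2)$. We claim that, for some $\varepsilon>0$,
$$\|\min_i|u_{\Sigma_i}|\|_{[q]}\lesssim\mu^{1-2/q}\big(\mu/\nu(\Sigma_2)\big)^\varepsilon.\tag{31}$$
By scaling, take $\mu=1$. By Hölder's inequality and (30) with a smaller exponent, it suffices to prove (31) with $4$ in place of $q$.

Put $\Delta=\nu(\Sigma_2)^{1/14}$ and use (28) in each shell, with $d_l\simeq\Delta$. By (29), the sum has norm $O(\Delta^{-\beta/4})$. By (30), the intervals with $\nu(G\cap I)\le1/\Delta$ contribute at most
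$$C\Big(\sum_I\nu(G\cap I)^2\Big)^{1/4}\lesssim\Delta^{-1/4}.$$
At most $\Delta$ intervals remain. Apply Proposition 3 to each, with $s=4$ and $\sigma=1/\Delta$. Up to an error of norm $O(\Delta^{-\beta/4})$, the function $|u_{\Sigma_i}|$ is then controlled by the maximum of $O(\Delta^6)$ functions $|Eg_i|$. Each $g_i$ is supported in an interval of length $O(\Delta N_i^{\gamma/2})$ in $\pm\Sigma_i$, and $\|g_i\|_2^2\lesssim N_i^{-\gamma/2}$.

In the variable in which the supremum is taken, $Eg_1Eg_2$ has spectrum in an interval of length $O(\Delta N_1^{3\gamma/2})$. Bernstein's inequality and (32) below give
$$\|Eg_1Eg_2\|_{[2]}^2\lesssim\Delta N_1^{3\gamma/2-1}(N_1N_2)^{-\gamma/2}\lesssim\Delta/\nu(\Sigma_2)=\Delta^{-13}.$$
Summing over the $O(\Delta^{12})$ pairs proves (31).

**Step 4: all shells.** Partition $(0,\infty)$ into shells. For $L=1,2,4,\dots$, put $\mu=\nu(G)/L$ and consider the shells with $\mu/2<\nu(G\cap\Sigma)\le\mu$. There are at most $2L$ of them. Only $O(\log2L)$ satisfy $\nu(\Sigma)\le L^{2/\varepsilon}\mu$, and for these we use (30). For the others,
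$$\sum_\Sigma|u_\Sigma|\le3\max_\Sigma|u_\Sigma|+\sum_{\Sigma,\Sigma'\text{ non-adjacent}}\min(|u_\Sigma|,|u_{\Sigma'}|).$$
By (30) and (31), the whole class contributes at most
$$CL^{1/q}\mu^{1-2/q}=CL^{3/q-1}\nu(G)^{1-2/q}.$$
Since $q>3$, the sum over $L$ converges. This proves (26) and the theorem. $\square$

## Appendix. A bilinear estimate for the flat equation

If the supports of $g_1$ and $g_2$ are at distance $d$, Plancherel's theorem and a change of variables give
$$\|Eg_1Eg_2\|_{L^2(\mathbb R^2)}^2\lesssim d^{-1}\|g_1\|_2^2\|g_2\|_2^2.\tag{32}$$
We need the following gain over (24).

**Proposition 4.** *There is $\theta\in(0,1)$ with the following property. Suppose $\|g_i\|_2\le1$, and the supports of $g_1,g_2$ lie in an interval $I\subset\mathbb R$ and are at distance at least $|I|/6$. Then, for all $\lambda>0$,*
$$|\{\min_i|Eg_i|>\lambda\}|_\gamma\lesssim k_I^\gamma\,\lambda^{-4}\big(\lambda^2/|I|\big)^\theta.$$

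Divide $[-1,1]$ into intervals $J$ of length $1/L$. For $g$ supported in $[-1,1]$, let $\mathrm{Br}_Bg(t,x)$ be the $B$-th largest of the numbers $|E(g1_J)(t,x)|$.

**Theorem (Wu [W, Theorem 1.3 and Proposition 2.2]).** *Let $0<\varepsilon<10^{-3}$, $L\le R^{\varepsilon^4}$, $0<\varepsilon'<\log L/\log R$ and $B\ge R^{\varepsilon'}$. Let $\Omega$ be a union of unit discs in a disc of radius $R$, such that every disc of radius $r\ge1$ meets $O(r)$ of them. Then*
$$\|\mathrm{Br}_Bg\|_{L^2(\Omega)}\le C_{\varepsilon,\varepsilon'}R^\varepsilon|\Omega|^{2/9}\|g\|_2.$$

Any exponent smaller than $1/4$ in place of $2/9$ would be enough for us.

*Proof of Proposition 4.* By reflection, assume that $k_I$ is the right endpoint of $I$. Let $\delta=|I|$ and change variables by
$$k=k_I+\delta k',\qquad t'=\delta^2t,\qquad x'=\delta(x-2k_It).$$
Then $t=\delta^{-2}t'$ and $x=2k_I\delta^{-2}(t'+\delta x'/2k_I)$, and the level becomes $\lambda\delta^{-1/2}$. So we may assume $I=[-1,0]$. We must show that the image of $\{\min_i|Eg_i|>\lambda\}$ under $(t,x)\mapsto t+bx$, with $|b|\le1$, has measure $O(\lambda^{-4+2\theta})$.

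It suffices to prove this bound for $\#P$, where $P$ is any finite subset of the level set whose images are $10$-separated. Such a set has $O(r)$ points in each disc of radius $r\ge1$.

The kernel of $EE^*$, smoothly localized in frequency, is $O(\langle(t,x)\rangle^{-1/2})$. Let $N_R$ be the largest number of points of $P$ in a disc of radius $R$. By duality,
$$\lambda^2\#P\lesssim\max_{v\in P}\sum_{v'\in P}\langle v-v'\rangle^{-1/2}\lesssim N_R^{1/2}+R^{-1/2}\#P.\tag{33}$$
Letting $R\to\infty$ gives $\#P\lesssim\lambda^{-4}$. This uses only one of the two functions and the bound on the number of points in discs. Since $P$ is empty for $\lambda\ge1$, we may assume that $\lambda$ is small. Taking $R=C\lambda^{-4}$ in (33) gives
$$\#P\lesssim\lambda^{-2}N_R^{1/2}.\tag{34}$$

Let $\Omega$ be the union of the unit discs centred at the $N_R$ points of an extremal disc, so that $|\Omega|\lesssim R$. Put $S=\Omega\cap\{\min_i|Eg_i|>\lambda/2\}$, and let $\Gamma\ge1$. Apply the bound $O(\lambda^{-4})$ to $kg_i$ and $k^2g_i$. It shows that $|\nabla Eg_i|$ exceeds $\Gamma\lambda$ somewhere in only $O(\Gamma^{-4}R)$ of these unit discs. Each of the others contains a disc of radius $1/(2\Gamma)$ lying in $S$. Hence
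$$N_R\lesssim\Gamma^{-4}R+\Gamma^2|S|.$$

Take $\varepsilon=10^{-4}$, $L=\lfloor R^{\varepsilon^4}\rfloor$ and $B=\lceil R^{\varepsilon^4/8}\rceil$. Pointwise,
$$|Eg|\le B\max_J|E(g1_J)|+2L\,\mathrm{Br}_Bg.$$
By Wu's theorem, the part of $S$ where $\mathrm{Br}_Bg_i>\lambda/(8L)$ for some $i$ has measure
$$O(L^2\lambda^{-2}R^{2\varepsilon+4/9})=O(L^2R^{17/18+2\varepsilon}).$$

At every other point of $S$, some product $\Pi=E(g_11_J)E(g_21_{J'})$ has modulus at least $(\lambda/4B)^2$. This product has spectrum in a disc of radius $O(1/L)$, and $\Omega$ has density $O(1/L)$ in discs of radius $L$. So $\int_\Omega|\Pi|^2\lesssim L^{-1}\|\Pi\|_2^2$. Summing (32) over $J,J'$, this part of $S$ has measure $O(B^4L^{-1}R)$.

Altogether $|S|\lesssim RL^{-1/2}$. With $\Gamma=L^{1/12}$ we get $N_R\lesssim RL^{-1/3}$, and (34) gives $\#P\lesssim\lambda^{-4}L^{-1/6}$. Since $L$ is comparable to a positive power of $1/\lambda$, the proposition follows. $\square$
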